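# Quantization of the entanglement spectrum after quantum quenches in the Ising chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the individual low-lying levels of the entanglement spectrum of an interval after a quench to, or across, the critical point of the transverse field Ising chain. We prove that the single-particle levels obey explicit quantization rules, with an error smaller than the level spacing. The rules hold during the linear entanglement growth, after saturation, and at all intermediate ratios of time to subsystem size but one. They give Neveu–Schwarz, Ramond or twisted free-fermion towers, depending on the direction of the quench.

We deduce the asymptotics of the number of eigenvalues of the reduced density matrix above a threshold. The recently proposed Bessel law for this number is not the limit at fixed scaling variable $\xi$. It is asymptotically exact for $1\ll\xi\ll L^{2/3}$, where $L$ is the distance over which the relevant quasiparticles entangle the interval, and it generically fails at $\xi\sim L^{2/3}$. We give the formulas that replace it on both sides of this window.

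## 1 Introduction

After a global quench, a finite region $A$ of an isolated system relaxes by becoming entangled with the rest. If $A$ is an interval of length $\ell$, its entropies grow linearly with the time $t$ and then saturate at a volume law. For free fermions this is described by the quasiparticle picture [1,2]. Finer information is contained in the eigenvalues $\lambda$ of the reduced density matrix $\rho_A$. We write $\lambda_{\rm m}$ for the largest one, set $E=\ln(\lambda_{\rm m}/\lambda)$, and let $n(E)$ count the eigenvalues not smaller than $\lambda$.

Alba, Azarnia, Lagnese and Rottoli [3] studied $n(E)$ at short and at long times with the moment method of Ref. [4]. When $\ln{\rm Tr}(\rho_A/\lambda_{\rm m})^\alpha\simeq G_1/\alpha$ at large $\alpha$, they proposed the law

$$
n(E)=I_0(2r_1\xi),\qquad r_1\xi=\sqrt{G_1E}, \tag{1}
$$

in the scaling limit at fixed $\xi=\sqrt{-E\ln\lambda_{\rm m}}$. Here $I_0$ is the modified Bessel function, and in the second equality $\ln\lambda_{\rm m}$ takes its hydrodynamic value. For the transverse field Ising chain (TFIC) they predicted (1) for quenches to the critical point, and a staircase otherwise. Their derivation uses the hydrodynamic moments at fixed $\alpha$. However, fixed $\xi$ probes $\alpha$ of the order of $t$ or $\ell$, where the individual levels matter.

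More recently, Nakatsu, Yamashika, Hara and Endo [5] derived the leading-order density of single-particle levels of two-band chains at any $t/\ell$. They showed that it is gapless when the quench changes the topological number. This density does not resolve individual levels.

Knowledge of those levels comes from field theory and numerics. Conformal Field Theory (CFT) predicts boundary CFT towers for special initial states [6,7], and such towers were observed in lattice models [8,9,10]. Surace, Tagliacozzo and Tonni [8] also saw integer gap ratios after quenches across the Ising transition, and noted that an analytic explanation was missing. Level crossings were linked to dynamical phase transitions [11] in Ref. [12], while Ref. [13] showed that the two need not coincide.

Here we solve this problem on the lattice for all field quenches of the TFIC that start away from the critical point and end at it or beyond it. Let $v_*$ be the velocity of the maximally entangled quasiparticles and $L=\min(2v_*t,\ell)$. Our main result is that the lowest $o(L)$ single-particle levels are given by Table 1 with error $o(1/L)$. As a consequence:

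- At fixed $\xi$, $n(E)$ is an explicit integer-valued step function, and (1) is false.
- For $1\ll\xi\ll L^{2/3}$, the ratio of the two sides of (1) tends to one.
- For $1\ll\xi\ll L/\ln L$, a single saddle-point formula holds. It departs from (1) at $\xi\sim L^{2/3}$ unless one coefficient vanishes.

These statements also hold for quenches across the transition, which therefore do not give the staircase of Ref. [3]. In equilibrium, the relation between CFT degeneracies and the Bessel law was discussed in Ref. [14]. Individual eigenvalues of scalar Toeplitz matrices with a fixed symbol were treated, for instance, in Ref. [15]. In our case the symbol is matrix valued and oscillates on the scale $1/t$.

Section 2 defines the quench and states the theorems. Section 3 solves a Wiener–Hopf problem attached to each entangling point. Section 4 proves the quantization rules and Section 5 proves the counting formulas. Section 6 contains applications and analytical checks, and Section 7 concludes.

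## 2 Magnetic-field quench in the transverse field Ising chain

### 2.1 Correlation matrix and quasiparticle bands

We consider the infinite chain

$$
H(h)=-\tfrac12\sum_j\left(\sigma_j^x\sigma_{j+1}^x+h\sigma_j^z\right).
$$

The $\mathbb Z_2$-symmetric ground state of $H(h_0)$ evolves with $H(h)$, where $0<h<\infty$, $h_0\in[0,\infty]$ and $h_0\ne1$. We treat three cases: critical ($h=1$), paramagnet to ferromagnet (PF, $h<1<h_0$), and ferromagnet to paramagnet (FP, $h_0<1<h$). Formulas for $h_0=\infty$ are understood as limits.

For $u\in\ell^2(\mathbb Z;\mathbb C^2)$ we write $u(k)=\sum_xu_xz^x$, with $z=e^{ik}$. Matrix functions of $k$, called symbols, act by multiplication. Define

$$
\mathsf h=\begin{pmatrix}0&h-z\\h-z^{-1}&0\end{pmatrix},\qquad \varepsilon_k=|h-z|,\qquad \Gamma=e^{it\mathsf h}\,\frac{\mathsf h_0}{\varepsilon^0}\,e^{-it\mathsf h},
$$

where $\mathsf h_0$ and $\varepsilon^0$ refer to $h_0$. Up to conventions that do not affect its spectrum, $\Gamma$ is the Majorana correlation matrix, and $\Gamma^2=1$.

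Let $P$ project on $A=\{0,\dots,\ell-1\}$. The matrix $T=P\Gamma P$ has eigenvalues $\pm\nu_j$, with $0\le\nu_1\le\dots\le\nu_\ell\le1$. The spectrum of $\rho_A$ is [16]

$$
E=\sum_jn_j\epsilon_j,\qquad n_j\in\{0,1\},\qquad \epsilon_j=2\,{\rm artanh}\,\nu_j. \tag{2}
$$

Let $v_k=\partial_k\varepsilon_k$ and

$$
\Delta_k=\frac{1+hh_0-(h+h_0)\cos k}{\varepsilon_k\varepsilon_k^0}.
$$

For $|k|<\pi$ put $\omega={\rm sgn}(k)\varepsilon_k$, $D={\rm sgn}(k)\Delta_k$ and $\gamma=(h-z)/\omega$. Thus $\omega'=|v_k|$ and $\gamma(-k)=-\bar\gamma(k)$. The right- and left-moving bands are $e_{R,L}=(\gamma,\pm1)^T/\sqrt2$, with $\mathsf he_{R,L}=\pm\omega e_{R,L}$. We write $u_{R,L}=e_{R,L}^\dagger u$. In this basis

$$
\Gamma=\begin{pmatrix}D&s\mathcal E\\ \bar s\bar{\mathcal E}&-D\end{pmatrix},\qquad \mathcal E=e^{2it\omega},\qquad s=-i\frac{(h_0-h)\sin k}{\omega\,\varepsilon^0}. \tag{3}
$$

The zeros $k_j$ of $D$ are fixed by $\cos k_*=(1+hh_0)/(h+h_0)$.

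- For $h=1$ there is $N=1$ zero, $k_*=0$. Here $\omega=2\sin(k/2)$ and $\gamma=-ie^{ik/2}$, and (3) is smooth through the zero.
- For $h\neq1$ there are $N=2$ zeros, $k_\pm=\pm k_*$.

Set $g=|h-h_0|/(h+h_0)$ and $\sigma={\rm sgn}(h_0-h)$. At each zero,

$$
D'=\frac N{2g},\qquad s=-i\sigma,\qquad \omega'=v_*=h\sqrt{\frac{h_0^2-1}{h_0^2-h^2}}.
$$

Below, $D'$ always denotes this constant, and $\varepsilon_*=\varepsilon_{k_*}$.

### 2.2 Main results

We take the limit

$$
t,\ell\to\infty,\qquad t/\ell\to\zeta\in[0,\infty],\qquad 2v_*\zeta\ne1. \tag{4}
$$

We speak of the *growth* regime if $2v_*\zeta<1$ and of the *saturated* regime if $2v_*\zeta>1$. Let $\Omega=\{k:2\zeta|v_k|>1\}$.

For small $\nu$, let $\kappa(\nu)$ solve $D(\kappa)=\nu$ near $k_*$, and define

$$
\Phi(\nu)=\begin{cases}2t\,\omega(\kappa(\nu))&\text{(growth)},\\ \ell\,\kappa(\nu)&\text{(saturated)}.\end{cases}
$$

In both regimes $\Phi'(0)=L/D'$. For $h\ne1$ we also need two phases, given by principal value integrals:

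$$
\vartheta_*=\frac{\varepsilon_*}{2\pi}\,{\rm PV}\!\int_{(0,\pi)\setminus\Omega}\frac{\sin k\,\ln|\Delta_k|\,dk}{\varepsilon_k(\cos k-\cos k_*)},\qquad
\varphi_*=\frac{\sin k_*}{2\pi}\,{\rm PV}\!\int_{(0,\pi)\cap\Omega}\frac{\ln|\Delta_k|\,dk}{\cos k-\cos k_*}. \tag{5}
$$

Finally, let

$$
\bar\epsilon=\frac{\pi N}{gL},\qquad \mathcal Z(q,\eta)=\prod_{m\in\mathbb Z}\left(1+q^{|m+\eta|}\right).
$$

**Table 1.** Quantization rules for the eigenvalues $\nu$ of $T$. Where $\pm$ appears, each sign gives a family of roots with the stated multiplicity. The last column is the generating function $\sum q^{E/\bar\epsilon}$ of the limiting many-body tower.

| | Quench | Regime | Rule | Mult. | Tower |
|---|---|---|---|---|---|
| 1 | $h=1<h_0$ | growth | $\Phi(\nu)\in2\pi(\mathbb Z+\frac12)$ | 2 | $\mathcal Z(q^2,\frac12)$ |
| 2 | $h_0<1=h$ | growth | $\Phi(\nu)\in2\pi\mathbb Z$ | 2 | $\mathcal Z(q^2,0)$ |
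| 3 | $h=1$ | saturated | $\Phi(\nu)\in\pi(\mathbb Z+\frac12)$ | 1 | $\mathcal Z(q,\frac12)^{1/2}$ |
| 4 | PF | growth | $\Phi(\pm\nu)+2\vartheta_*\in2\pi(\mathbb Z+\frac12)$ | 2 | $\mathcal Z(q^2,\frac12-\frac{t\varepsilon_*+\vartheta_*}{\pi})^2$ |
| 5 | PF | saturated | $\Phi(\nu)-\Phi(-\nu)\in2\pi(\mathbb Z+\frac12)$ | 2 | $\mathcal Z(q,\frac12)$ |
| 6 | FP | growth | $\Phi(\nu)-\Phi(-\nu)\in2\pi\mathbb Z$ | 2 | $\mathcal Z(q,0)$ |
| 7 | FP | saturated | $\Phi(\pm\nu)+2\varphi_*\in\pi(\mathbb Z+\frac12)$ | 1 | $\mathcal Z(q,\frac12-\frac{\ell k_*+2\varphi_*}{\pi})$ |

The roots near zero, counted with multiplicity, form pairs $\pm\hat\nu_j$ with $0\le\hat\nu_1\le\hat\nu_2\le\dots$.

**Theorem 1.** *In the limit (4), for every $J=o(L)$,*

$$
\max_{j\le J}|\nu_j-\hat\nu_j|=o(1/L).
$$

To state the counting formulas, let $\epsilon(k)=2\,{\rm artanh}|\Delta_k|$ and

$$
G(\alpha)=\int_{-\pi}^\pi\frac{dk}{2\pi}\min(2|v_k|t,\ell)\ln\left(1+e^{-\alpha\epsilon(k)}\right)=\frac{G_1}\alpha+\frac{G_3}{\alpha^3}+O(L\alpha^{-5}). \tag{6}
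$$

We will see that $G_1=\pi gL/12$ in all cases and that $G_3=O(L)$. For $h=1$,

$$
G_3=\frac{7\pi^2}{240}\,G_1\times\begin{cases}1-3g^2&\text{(growth)},\\ 1-2g^2&\text{(saturated)}.\end{cases} \tag{7}
$$

**Theorem 2.** *In the limit (4) the following hold.*

*(i) Let $E/\bar\epsilon\to x<\infty$. In rows 4 and 7, pass to a subsequence on which the second argument of $\mathcal Z$ converges modulo 1. Suppose that $q^x$ does not occur in the limiting tower. Then, for large $L$, $n(E)$ equals the sum of the coefficients of all $q^{x'}$ with $x'<x$ in that tower.*

*(ii) If $1/L\ll E\ll L/\ln^2L$, and $\alpha$ solves $-G'(\alpha)=E$, then*

$$
n(E)=(1+o(1))\,\frac{e^{\alpha E+G(\alpha)}}{\alpha\sqrt{2\pi G''(\alpha)}}. \tag{8}
$$

*(iii) In the same range,*

$$
\ln\frac{n(E)}{I_0(2\sqrt{G_1E})}=G_3\left(\frac E{G_1}\right)^{3/2}+O\!\left(E^{5/2}L^{-3/2}\right)+o(1). \tag{9}
$$

Since $\xi$ is of order $\sqrt{LE}$, Eq. (9) proves (1) for $1\ll\xi\ll L^{2/3}$. It also shows that the upper limit is sharp whenever $G_3/L$ has a nonzero limit.

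## 3 Wiener–Hopf problem at the entangling point

Near the left end of $A$, a low-lying eigenvector of $T$ will converge to a solution of the following problem. Let $H^2$ be the Hardy space of the unit disk, and let $d(z)=\prod_j(1-ze^{-ik_j})$. We look for $\mathbb C^2$-valued functions $u^0,w^0$ such that:

**(W1)** $d\,u^0\in H^2$ and $d\,\overline{w^0}\in zH^2$.

**(W2)** Almost everywhere, $w_R^0=Du_R^0$. Moreover, $w_L^0=-Du_L^0$ on $\Omega$, and $w^0_L=-D^{-1}u_L^0$ outside $\Omega$.

**(W3)** Near each $k_j$ the function $Du_R^0$ is continuous. So is $u_L^0$ in the growth regime, or $-Du_L^0$ in the saturated regime. We call their values at $k_j$ the amplitudes $\mathsf a_j$ and $\mathsf b_j$, respectively.

**Lemma 1.** *If $\mathsf a=0$, then $u^0=w^0=0$. The amplitudes of every solution satisfy the following relations.*

| Quench | Growth | Saturated |
|---|---|---|
| $h=1$ | $\mathsf b=-i\mathsf a$ | $\mathsf b=-\mathsf a$ |
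| PF | $\mathsf b_\pm=-ie^{\pm2i\vartheta_*}\mathsf a_\pm$ | $\mathsf b_\pm=-e^{\pm2i\vartheta_*}\mathsf a_\pm$ |
| FP | $\mathsf b_-=\tau\mathsf a_+,\ \ \mathsf b_+=-\bar\tau\mathsf a_-$ | $\mathsf b_-=\tau\mathsf a_+,\ \ \mathsf b_+=\bar\tau\mathsf a_-$ |

*Here $\tau$ is a constant of modulus one. In the saturated regime $\tau=-i\gamma(k_*)e^{ik_*+2i\varphi_*}$.*

The proof uses Smirnov's theorem [17]: the quotient of an $H^2$ function by an outer function lies in $H^2$ if its boundary values are square integrable.

### 3.1 Quenches to the critical point

Put $y=e^{ik/2}$ and $\mathsf u(y)=iu_1^0(y^2)+yu_2^0(y^2)$, where the components are regarded as functions of $z=y^2$. Define $\mathsf w$ from $w^0$ in the same way. Then

$$
\mathsf u(y)=\sqrt2\,y\,u^0_R,\qquad \mathsf u(-y)=\sqrt2\,y\,u_L^0 .
$$

So (W2) becomes a scalar relation $\mathsf w=\mathsf g\mathsf u$ on the whole circle $|y|=1$. Here $\mathsf g(y)=D$, while $\mathsf g(-y)=-D$ on $\Omega$ and $\mathsf g(-y)=-D^{-1}$ outside $\Omega$. The modulus of $\mathsf g$ is invariant under $y\to\bar y$, and its sign is

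$$
{\rm sgn\,Im}\,y=i\bar y\,\frac{1-y^2}{|1-y^2|}.
$$

Let $Y$ be the outer function with $|Y|^2=|\mathsf g|\,|1-y^2|$ and $Y(0)>0$. The relation reads

$$
(1-\bar y^2)\,\mathsf w/\bar Y=i\bar y\,Y\mathsf u .
$$

By (W3) both sides are square integrable. By (W1) and Smirnov's theorem, $Y\mathsf u\in H^2$, and the left side contains only negative powers of $y$. Hence $\mathsf u=c/Y$ with $c$ constant.

The function $Y$ is positive on $(-1,1)$. Near $y=\pm1$ its modulus is smooth and positive, once the simple zeros are divided out. Therefore, as $k\to0$,

$$
Y(y)\simeq\sqrt{D'}\,(1-y^2)\simeq-i\sqrt{D'}\,k .
$$

In the saturated regime $Y(-y)$ has the same behavior. In the growth regime $Y(-1)=1/\sqrt{D'}$.

It follows that $\sqrt2\,\mathsf a=ic\sqrt{D'}$. Likewise $\sqrt2\,\mathsf b=-ic\sqrt{D'}$ (saturated) or $\sqrt2\,\mathsf b=c\sqrt{D'}$ (growth). This proves Lemma 1 for $h=1$.

### 3.2 Quenches across the critical point

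We use a commutative factorization of Khrapkov–Daniele type [18]. For real $f$ and $|z|<1$, let

$$
\mathcal Hf(z)=\frac1{4\pi}\int_{-\pi}^\pi\frac{e^{ik'}+z}{e^{ik'}-z}f(k')\,dk'.
$$

On the circle its real part is $f/2$, and its imaginary part is $\frac1{4\pi}{\rm PV}\!\int f(k')\cot\frac{k-k'}2\,dk'$. Define

$$
f_1=1_\Omega\ln|D|,\qquad f_2=1_{\Omega^c}\frac{\ln|D|}\omega,\qquad Y=\exp\left(\mathcal Hf_1+\mathsf h\,\mathcal Hf_2\right).
$$

Since $f_2$ is odd, $\mathcal Hf_2(0)=0$. This cancels the pole of $\mathsf h$, so $Y^{\pm1}$ are analytic in the disk.

Near the circle $\mathsf h$ has analytic eigenprojections and eigenvalues $\pm\varepsilon(z)$. The difference $\varepsilon\mathcal Hf_2-\mathcal H(\varepsilon f_2)$ is analytic across the circle. Thus the eigenvalues of $Y$ are, up to bounded invertible factors, outer functions whose modulus is $|D|^{1/2}$ or $|D|^{-1/2}$. As $|D|$ is comparable to $|d|$, the matrices $\sqrt d\,Y^{\pm1}$ are bounded in the disk.

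On the circle, $Y$ is diagonal in the band basis:

$$
Y_R=|D|^{1/2}e^{i(\varphi+\vartheta)},\qquad Y_L=|D|^{\pm1/2}e^{i(\varphi-\vartheta)} .
$$

The upper sign holds on $\Omega$, and $\varphi={\rm Im}\,\mathcal Hf_1$ and $\vartheta=\omega\,{\rm Im}\,\mathcal Hf_2$ are odd functions of $k$. Condition (W2) becomes

$$
w^0=Y^\dagger\,{\rm sgn}(\Delta)\,\frac{\mathsf h}{\varepsilon}\,Yu^0,\qquad {\rm sgn}\,\Delta=-\bar z\,\frac d{|d|}.
$$

Set $U=\sqrt d\,Yu^0$ and $W=\overline{\sqrt d}\,(Y^\dagger)^{-1}w^0$. Then

$$
W=-\bar z\,\frac{\mathsf h}\varepsilon\,U .
$$

Both functions are bounded near the zeros by (W3). Smirnov's theorem gives $U\in H^2$ and $\bar W\in zH^2$. The last equation splits into two scalar problems.

**PF.** With $\mu=\sqrt{1-hz}$ we have $(h-z)/\varepsilon=-z\bar\mu/\mu$. So $W_1/\bar\mu=U_2/\mu$ and $\bar\mu W_2=\bar z^2\mu U_1$. Comparing Fourier coefficients gives

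$$
U_2=0,\qquad U_1=(c_1+c_2z)/\mu .
$$

In particular $U_R=U_L$.

**FP.** With $\mu=\sqrt{1-z/h}$ we have $(h-z)/\varepsilon=\mu/\bar\mu$. So $\bar\mu W_1=-\bar z\mu U_2$ and $W_2/\bar\mu=-\bar zU_1/\mu$. This gives $U_1=c_1\mu$ and $U_2=c_2/\mu$, that is,

$$
\sqrt2\,U_{R,L}=\mu^{-1}\left({\rm sgn}(k)|\mu|^2c_1\pm c_2\right).
$$

In particular $U_{L,R}(-k_*)=-\gamma(k_*)\,U_{R,L}(k_*)$.

We read off the amplitudes as $k\downarrow k_*$ and $k\uparrow-k_*$. Let $\vartheta_+$, $\varphi_+$ and $\mathcal N\neq0$ be the limits of $\vartheta$, $\varphi$ and $|D|^{1/2}e^{-i\varphi}/\sqrt d$ as $k\downarrow k_*$. Then

$$
\begin{aligned}
\mathsf a_+&=\mathcal Ne^{-i\vartheta_+}U_R(k_*),&\qquad \mathsf b_+&=\pm\mathcal Ne^{i\vartheta_+}U_L(k_*),\\
\mathsf a_-&=-\bar{\mathcal N}e^{i\vartheta_+}U_R(-k_*),&\mathsf b_-&=\bar{\mathcal N}e^{-i\vartheta_+}U_L(-k_*),
\end{aligned} \tag{10}
$$

with the upper sign in the growth regime. In both PF and FP, $\mathsf a=0$ forces $c_1=c_2=0$.

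It remains to identify the limits. Folding the cotangent integrals onto $(0,\pi)$ shows that their principal values at $k=k_*$ are the phases (5). The logarithmic singularity at $k_*$ adds $-\pi/4$ to the one-sided limit. Indeed,

$$
\mathcal H\ln|1-ze^{-ik_*}|=\tfrac12\ln(1-ze^{-ik_*}),
$$

and after subtracting this singularity the density is Hölder continuous near $k_*$.

In the growth regime the singularity belongs to $f_2$, so $\vartheta_+=\vartheta_*-\pi/4$. In the saturated regime it belongs to $f_1$, so $\vartheta_+=\vartheta_*$ and $\varphi_+=\varphi_*-\pi/4$. Substitution in (10) gives the relations of the lemma, with

$$
\tau=-\gamma(k_*)\,\bar{\mathcal N}/\mathcal N=\gamma(k_*)\,e^{ik_*+2i\varphi_+}.\qquad\square
$$

## 4 Scaling limit of the correlation matrix

### 4.1 The limiting operator

We assume $\zeta>0$ until the end of Section 4.3, so that $L$ is comparable to $\ell$. Fix a real sequence $\nu\to0$, and put

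$$
K=\ell\,(T-\nu),\qquad \Lambda=\min(2v_*\zeta,1).
$$

The solution of $D=\nu$ near $k_\pm$ is $\kappa_\pm=\pm\kappa(\pm\nu)$. We set $\Phi_\pm=\pm\Phi(\pm\nu)$. For $h=1$ there is a single label $j=+$, and $-j$ means $j$.

The reflection $(\mathcal Ru)_x=\sigma^xu_{\ell-1-x}$ commutes with $\Gamma$ and $P$. We work in a sector $\mathcal Ru=\varsigma u$, with $\varsigma=\pm1$. There

$$
u_R(k)=-\varsigma z^{\ell-1}\bar\gamma(k)\,u_L(-k). \tag{11}
$$

With $\mathsf b$ expressed through $\mathsf a$ by Lemma 1, define a unitary $N\times N$ matrix $V$ by

$$
(V\mathsf a)_j=\begin{cases}-i\sigma\, e^{i\Phi_j}\,\mathsf b_j&\text{(growth)},\\ \varsigma\, e^{i\Phi_j-ik_j}\,\bar\gamma(k_j)\,\mathsf b_{-j}&\text{(saturated)}.\end{cases} \tag{12}
$$

Passing to a subsequence, we assume $V\to V_\infty$. Let $\mathcal K$ be the self-adjoint operator

$$
\mathcal K=iD'\partial_r\quad\text{on } L^2((0,\Lambda);\mathbb C^N),\qquad \psi(\Lambda)=V_\infty\psi(0).
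$$

Consider a sequence of vectors $u$ supported in $A$, with norm $O(\sqrt\ell)$. Its *profile* $\psi=(\psi_j)$ is the weak limit in $L^2(0,1)$, along a subsequence, of the step functions

$$
r\mapsto e^{i\kappa_jx}\,e_R(k_j)^\dagger u_x,\qquad x=\lfloor r\ell\rfloor .
$$

Then $\ell^{-1}u_R(\kappa_j+p/\ell)$ converges to $\hat\psi_j(p)=\int\psi_je^{ipr}dr$, locally uniformly in $p$.

**Proposition 1.** *Let $u=Pu$ lie in the sector $\varsigma$, with $\|u\|+\|Ku\|=O(\sqrt\ell)$. Along a subsequence, its profile $\psi$ is supported in $[0,\Lambda]$ and lies in the domain of $\mathcal K$. The profile of $Ku$ equals $\mathcal K\psi$ on $(0,\Lambda)$, and*

$$
\|u\|^2/\ell\to2\|\psi\|^2 .
$$

### 4.2 Proof of Proposition 1

The separation by direction of propagation below is analogous to the triangular factorizations of the Deift–Zhou method [19]. A positivity estimate replaces the local analysis at the stationary points.

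Let $f=(T-\nu)u$ and $w=(1-P)\Gamma u$. Write $\equiv$ for equality up to a vector of norm $O(\ell^{-1/2})$. Since $f\equiv0$ and $\Gamma^2=1$,

$$
(\Gamma-\nu)u=w+f,\qquad (\Gamma+\nu)w\equiv(1-\nu^2)u. \tag{13}
$$

Define

$$
m(x)=1+\min(|x|,|x-\ell+1|),\qquad M=\sup_x\frac{|u_x|+|w_x|}{m(x)}.
$$

We first assume $M=O(1)$, and remove this assumption in Step 5.

Let $P_<$ and $P_>$ project on $x<0$ and $x\ge\ell$. A *left boundary term* is a sequence of vectors whose entries decay faster than any power of $|x|$, uniformly in $\ell$. Its Fourier transform is bounded together with all derivatives. Right boundary terms are the mirror images.

We use two standard facts, for symbols $\phi$ in a bounded set of smooth functions.

**(F1)** If $|u_x|\le C(1+|x|)$, then $[\phi,P_<]u$ is a left boundary term. This follows from the rapid decay of the kernel of $\phi$. The mirror statement holds for $P_>$.

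**(F2)** Suppose that $\omega'$ is smooth and bounded below on the support of $\phi$, and that $\Lambda_1\ell\le2t\omega'\le\Lambda_2\ell$ there ($\Lambda_2=\infty$ is allowed). Then, for any $\delta>0$, $\phi\mathcal E$ moves vectors to the right by a distance between $(\Lambda_1-\delta)\ell$ and $(\Lambda_2+\delta)\ell$, up to an operator of norm $O(\ell^{-\infty})$. This follows by integration by parts in its kernel. Similarly, $\phi\bar{\mathcal E}$ moves vectors to the left.

Choose a smooth partition $\chi_0^2+\sum_j\chi_j^2=1$, symmetric under $k\to-k$. Each $\chi_j$ equals one near $k_j$ and is supported in a small window. On the windows, $2t\omega'/\ell$ stays in a compact subset of $(0,1)$ in the growth regime. In the saturated regime it stays above a constant larger than one.

**Step 1. Away from the zeros.** The symbol $\Sigma=\chi_0^2\,{\rm sgn}(\Delta)\,\mathsf h/\varepsilon$ is smooth, and $\Sigma\Gamma+\Gamma\Sigma=2\chi_0^2|\Delta|$. Hence, for some $c>0$,

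$$
c\,\|\chi_0u\|^2\le{\rm Re}\langle\Sigma u,(\Gamma-\nu)u\rangle\le\left|\langle(1-P)\Sigma u,w\rangle\right|+\|\chi_0u\|\,\|f\| .
$$

The first term on the right is $O(1)$ by (F1). So $\chi_0u$ is bounded in norm, and by (13) so is $\chi_0w$.

**Step 2. Near a zero.** In this step and in Step 4, band components include the cutoff, as in $u_R=\chi_je_R^\dagger u$. After multiplication by a slightly wider cutoff, we may take all boundary terms to be supported in the window.

*Saturated regime.* The first row of (13) is

$$
(D-\nu)u_R=f_R+w_R-s\mathcal Eu_L. \tag{14}
$$

Outside $A$, the left side is a sum of boundary terms by (F1). Inside $A$ the same holds for $w_R$, while $s\mathcal Eu_L$ is negligible by (F2). So $(D-\nu)u_R$ is $\equiv$ a sum of a left and a right boundary term. The second row gives the same conclusion for $-(D+\nu)u_L$.

Call the two left boundary terms $a$ and $b$. Equation (11) expresses the right ones through them:

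$$
(D-\nu)u_R\equiv a(k)-\varsigma z^{\ell-1}\bar\gamma(k)\,b(-k). \tag{15}
$$

Here $b$ belongs to the window of $-k_j$.

*Growth regime.* Put $w^<=P_<w$ and $u^<=(\Gamma+\nu)w^</(1-\nu^2)$. Define $w^>$ and $u^>$ similarly. Then

$$
u\equiv u^<+u^>,\qquad (\Gamma-\nu)u^<=w^< .
$$

By (F2), the part of $u^>$ in the window is negligible on $x<\delta\ell$, for some $\delta>0$. Thus $P_<\phi u^<\equiv P_<\phi u$ for any smooth $\phi$ supported in the window, and the right side is a left boundary term.

Now consider

$$
(1-\nu^2)u_L^<=\bar s\bar{\mathcal E}w_R^<-(D-\nu)w_L^< .
$$

On $x\ge0$ the first term on the right is negligible, and the second is a left boundary term. On $x<0$ we use the preceding remark. So $u_L^<\equiv b$, a left boundary term.

Next consider

$$
w_R^<\equiv(D-\nu)u_R^<+s\mathcal Eb .
$$

On $x\ge0$ the left side is a left boundary term. On $x<0$ so is the right side, up to a negligible vector, because $s\mathcal Eb$ has moved to the right. So $w_R^<\equiv a$, a left boundary term.

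By reflection, $u_R^>\equiv b^>$ is a right boundary term. Altogether,

$$
(D-\nu)u_R\equiv a-s\mathcal Eb+(D-\nu)b^>. \tag{16}
$$

*A pointwise bound.* In both regimes $(D-\nu)u_R$ is bounded in norm. By (11), so is $(D+\nu)u_L$. By (13), so are $(D+\nu)w_R$ and $(D-\nu)w_L$.

Each of $u_R,u_L,w_R,w_L$ therefore has a bounded discrete derivative in $\ell^2$, after a plane wave is removed. Each is also $O(1)$ at the endpoints of $A$. The Cauchy–Schwarz inequality and Step 1 give

$$
|u_x|+|w_x|\le C\sqrt{m(x)}. \tag{17}
$$

**Step 3. The limit at the entangling point.** Along a subsequence, $u_x\to u_x^0$ and $w_x\to w^0_x$ for every fixed $x$. The boundary terms $a$ and $b$ converge too. By (17), the Fourier transforms converge as distributions.

The limits are supported on $x\ge0$ and $x<0$, respectively. Steps 1 and 2 show that $du^0$ and $dw^0$ are square integrable. This gives (W1).

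Equations (15) and (16), and the definition of $b$, give (W3), with

$$
a(\kappa_j)\to\mathsf a_j,\qquad b(\kappa_j)\to\mathsf b_j .
$$

For (W2), localize (13) to a small arc avoiding $0$, $\pi$, the zeros and the points where $2\zeta|v_k|=1$. We evaluate at fixed $x$ and use (F2) three times.

- The term $s\mathcal Eu_L$ tends to zero, because $u$ vanishes on $x<0$. This gives $w_R^0=Du_R^0$.
- On $\Omega$, the term $\bar s\bar{\mathcal E}u_R$ tends to zero, because $u$ vanishes on $x\ge\ell$. This gives $w^0_L=-Du_L^0$.
- Outside $\Omega$, the term $\bar s\bar{\mathcal E}w_R$ in the second equation of (13) tends to zero, because $w$ vanishes on $A$. This gives $u_L^0=-Dw_L^0$.

Only finitely many points were excluded, so (W2) holds and Lemma 1 applies.

**Step 4. The profile.** In the growth regime, (F2) shows that $u_R^<$ is negligible for $x>(\Lambda+\delta)\ell$. Here $\delta$ can be made arbitrarily small by shrinking the window, which does not change $\psi$. So $\psi$ is supported in $[0,\Lambda]$. In the saturated regime this is automatic.

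Put $k=\kappa_j+p/\ell$ in (15) or (16). The remainders are bounded in $L^2(dp)$, and the last term of (16) tends to zero locally. With (12) we obtain

$$
D'p\,\hat\psi_j(p)=\mathsf a_j-e^{ip\Lambda}(V_\infty\mathsf a)_j+\hat F_j(p),\qquad F_j\in L^2 .
$$

In position space this reads $iD'\psi'=\mathsf a\,\delta_0-V_\infty\mathsf a\,\delta_\Lambda+F$. Hence $\psi\in H^1(0,\Lambda)$, and

$$
iD'\psi(0)=\mathsf a,\qquad iD'\psi(\Lambda)=V_\infty\mathsf a. \tag{18}
$$

So $\psi$ lies in the domain of $\mathcal K$.

On $\delta\ell\le x\le(\Lambda-\delta)\ell$, and for a small enough window, the last two terms of (14) are $O(\ell^{-\infty})$. Multiplying (14) by $\ell$ shows that the profile of $Ku$ is $iD'\psi'$ on $(0,\Lambda)$.

Finally, $|D-\nu|\ge c|k-\kappa_j|$ on the window. So (15) and (16) give, for $p_0\ge1$,

$$
\ell^{-1}\int_{|k-\kappa_j|>p_0/\ell}|u_R|^2\,dk\le C/p_0 .
$$

Together with the locally uniform convergence in $p$, this implies $\|u_R\|^2/\ell\to\|\psi_j\|^2$. By (11), the left-moving components contribute the same total. By Step 1, the rest contributes nothing. Hence $\|u\|^2/\ell\to2\|\psi\|^2$.

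**Step 5. Boundedness of $M$.** Suppose that $M\to\infty$ along a subsequence, and apply Steps 1–4 to $u/M$. Its profile vanishes, so $\mathsf a=0$ by (18). Lemma 1 gives $u^0=w^0=0$, and by reflection the same holds at the right end.

Together with (17), this forces the supremum defining $M$ to tend to zero for $u/M$. But that supremum equals one, a contradiction. $\square$

### 4.3 Proof of Theorem 1

Let $I$ be a bounded interval whose endpoints are not eigenvalues of $\mathcal K$. We claim that, for large $\ell$, $K$ in the given sector and $\mathcal K$ have the same number of eigenvalues in $I$.

*Upper bound.* Take orthogonal eigenvectors of $K$ with eigenvalues in $I$ and norm $\sqrt{2\ell}$. Apply Proposition 1 to them and to their linear combinations. Their profiles are orthonormal eigenfunctions of $\mathcal K$ with eigenvalues in $I$.

*Lower bound.* For $\phi\in C_c^\infty((0,\Lambda);\mathbb C^N)$, define

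$$
\phi^{(\ell)}=(1+\varsigma\mathcal R)\tilde\phi,\qquad \tilde\phi_x=\sum_j\phi_j(x/\ell)\,e^{-i\kappa_jx}\,e_R(k_j).
$$

Its profile is $\phi$, because $\mathcal R\tilde\phi$ is left moving. For non-real $\theta$, the vector $(K-\theta)^{-1}\phi^{(\ell)}$ satisfies the hypotheses of Proposition 1. Its profile must therefore be $(\mathcal K-\theta)^{-1}\phi$. Thus

$$
\frac1{2\ell}\left\langle\phi'^{(\ell)},(K-\theta)^{-1}\phi^{(\ell)}\right\rangle\to\left\langle\phi',(\mathcal K-\theta)^{-1}\phi\right\rangle
$$

for any two such functions $\phi,\phi'$. The corresponding spectral measures of $I$ converge. Since these functions are dense, the spectral projection of $K$ on $I$ eventually has at least the rank of that of $\mathcal K$. The claim follows.

*The rules.* The multiplicity of $\theta$ as an eigenvalue of $\mathcal K$ is $\dim\ker(1-e^{i\theta\Lambda/D'}V_\infty)$. Moreover,

$$
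V(\nu+\theta/\ell)=e^{i\theta\Lambda/D'}V(\nu)+o(1),
$$

locally uniformly in $\theta$. The eigenvalues of $T$ within $O(1/\ell)$ of $\nu$ are therefore given, up to $o(1/\ell)$, by the condition that $V$ has eigenvalue one. Inserting Lemma 1 in (12) gives:

| Quench | Growth | Saturated |
|---|---|---|
| $h=1$ | $V=-\sigma e^{i\Phi_+}$ | $V=-i\varsigma e^{i\Phi_+}$ |
| PF | $V=-{\rm diag}(e^{i\Phi_\pm\pm2i\vartheta_*})$ | $V$ off-diagonal, $V^2=-e^{i(\Phi_++\Phi_-)}$ |
| FP | $V$ off-diagonal, $V^2=e^{i(\Phi_++\Phi_-)}$ | $V=-i\varsigma\,{\rm diag}(e^{i\Phi_\pm\pm2i\varphi_*})$ |

An off-diagonal $V$ has a simple eigenvalue one exactly when $V^2=1$. Collecting the sectors $\varsigma=\pm1$ gives the rules and multiplicities of Table 1.

*Uniformity.* The roots form a bounded number of families, each with spacing of order $1/\ell$. Given $\eta\to0$, cover $[-\eta,\eta]$ symmetrically by cells of length of order $1/\ell$. Choose their endpoints at distance at least $c/\ell$ from all roots.

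For large $\ell$, every cell contains equally many eigenvalues and roots, and these match to $o(1/\ell)$ uniformly over the cells. Otherwise, choosing $\nu$ in an offending cell would contradict what we have just proved. This is Theorem 1 for $\zeta>0$.

*The case $\zeta=0$.* Analyticity of $\Gamma$ in a strip gives $|\Gamma_{xy}|\le Ce^{Ct-c|x-y|}$. Fix a large $C'$ and discard the entries of $(1-P)\Gamma P$ with $|x-y|>C't$. The error is exponentially small in $t$.

For $\ell>2C't$, what remains is a direct sum of two blocks that do not depend on $\ell$. Since $1-T^2=P\Gamma(1-P)\Gamma P$, the $\nu_j$ agree up to exponentially small errors with those for the length $\lceil3C't\rceil$. The additional levels have $\epsilon_j\ge ct$. The shorter interval has $\zeta>0$ and $\Omega=\emptyset$, so the previous case applies. $\square$

The steady state, in which $t\to\infty$ is taken first, is included. At fixed $\ell$ the matrix $T$ converges by the Riemann–Lebesgue lemma, so it suffices to let $t$ grow fast enough with $\ell$.

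## 5 Counting problem for the entanglement spectrum distribution

We now prove Theorem 2. For $\nu=O(1/L)$, the energy of the corresponding mode satisfies

$$
\epsilon/\bar\epsilon=|\Phi(\nu)-\Phi(0)|/\pi+o(1).
$$

Inserting the rules in (2) gives the last column of Table 1. Only boundedly many modes contribute at bounded $E/\bar\epsilon$, so part (i) follows.

### 5.1 Sums over the levels

For small $\epsilon$, with $\nu=\tanh(\epsilon/2)$, the quasiparticle counting function is

$$
\int_{\epsilon(k)\le\epsilon}\frac{dk}{2\pi}\min(2|v_k|t,\ell)=\frac N{2\pi}\left[\Phi(\nu)-\Phi(-\nu)\right]=n_1\epsilon+n_3\epsilon^3+O(L\epsilon^5). \tag{19}
$$

Here $n_1=gL/\pi$. Integrating $\ln(1+e^{-\alpha\epsilon})$ against (19) gives the expansion (6), with

$$
G_1=\frac{\pi^2n_1}{12},\qquad G_3=\frac{7\pi^4n_3}{120}.
$$

The expansion can be differentiated in $\alpha$. For $h=1$, the relation $D(\kappa)=\tanh(\epsilon/2)$ is equivalent to

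$$
\tan(\kappa/2)=g\sinh(\epsilon/2),
$$

and expanding it yields (7).

In the range of part (ii), the saddle point satisfies $\alpha\sim\sqrt{G_1/E}$. Hence $\ln L\ll\alpha\ll L$. We claim that, if $F$, $F'$ and $F''$ are $O(e^{-x/2})$ on $[0,\infty)$, then

$$
\sum_jF(\alpha\epsilon_j)=\int_{-\pi}^\pi\frac{dk}{2\pi}\min(2|v_k|t,\ell)\,F(\alpha\epsilon(k))+o(1). \tag{20}
$$

We may assume that there are $O(L)$ levels. For $\zeta=0$ the additional ones lie above $E$ and can be dropped. The proof of (20) has three parts.

1. Energies above $\eta=\sqrt{\ln L/\alpha}$ contribute $O(Le^{-\alpha\eta/2})=o(1)$ to either side.
2. Since $\eta\to0$, Theorem 1 applies to the remaining levels. Replacing $\nu_j$ by $\hat\nu_j$ costs $\alpha\cdot o(1/L)\cdot O(L/\alpha)=o(1)$.
3. Each family of roots has the form $\Psi(\nu)\in\mathbb Z$, with $\Psi'$ of order $L$ and $\Psi''=O(L)$. By the Euler–Maclaurin formula, the sum over a family differs from the integral by at most a constant times the total variation of $\partial_\Psi F$. This is $O(\alpha/L)$, including the kink at $\nu=0$.

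In every row of Table 1, the densities of the families add up to that of (19). This proves (20).

### 5.2 Saddle-point asymptotics

Give the configurations (2) the probabilities $e^{-\alpha\sum n_j\epsilon_j}/Z$, and let $X=\alpha(\sum_jn_j\epsilon_j-E)$. The $n_j$ are independent, and exactly

$$
n(E)=Z\,e^{\alpha E}\;\mathbb E\left[e^X1_{X\le0}\right]. \tag{21}
$$

By (20),

$$
\ln Z=G(\alpha)+o(1),\qquad \mathbb EX=o(1),\qquad \mathsf v:={\rm Var}\,X=\alpha^2G''(\alpha)+o(1).
$$

The variance $\mathsf v$ is of order $L/\alpha$ and diverges. The third absolute central moments of the summands add up to $O(\mathsf v)$. By Lyapunov's theorem, $X/\sqrt{\mathsf v}$ is asymptotically standard normal.

We need a local version of this statement, which we prove in the manner of Stone [20]. Fix $p_0>0$. By Theorem 1, at least $c\,\mathsf v$ levels have $\alpha\epsilon_j\in[1/p_0,2/p_0]$, with $c>0$ depending on $p_0$. With $\pi_j=\mathbb En_j$, these levels alone give

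$$
\left|\mathbb Ee^{ipX}\right|^2=\prod_j\left[1-4\pi_j(1-\pi_j)\sin^2\frac{p\alpha\epsilon_j}2\right]\le e^{-c'\mathsf vp^2},\qquad |p|\le p_0 .
$$

Fourier inversion and dominated convergence then show that

$$
\sqrt{2\pi\mathsf v}\;\mathbb E\,\phi(X)\to\int\phi
$$

for every continuous integrable $\phi$ with compactly supported Fourier transform. The function $e^x1_{x\le0}$ lies between two such functions whose integrals are arbitrarily close to one [21]. So the expectation in (21) is $(1+o(1))/\sqrt{2\pi\mathsf v}$, which proves (8).

Finally, expanding the saddle point with (6) gives

$$
\alpha E+G(\alpha)=2\sqrt{G_1E}+G_3(E/G_1)^{3/2}+O(E^{5/2}L^{-3/2}),\qquad 2\pi\mathsf v\sim4\pi\sqrt{G_1E}.
$$

Since $I_0(2x)\sim e^{2x}/\sqrt{4\pi x}$, Eq. (9) follows. $\square$

## 6 Applications and analytical benchmarks

### 6.1 Quenches to the critical point

In the growth regime, each entangling point carries one Majorana tower. It is of Neveu–Schwarz type for a paramagnetic initial state and of Ramond type for a ferromagnetic one. After saturation there is a single Neveu–Schwarz tower for every $h_0$. This proves, for the infinite chain, the operator content observed in Refs. [8,10].

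The value of $G_1$ agrees with Ref. [3], but the counting function at fixed $\xi$ does not. Consider the benchmark of that paper, $h_0=0\to h=1$ at short times. The tower is

$$
2\prod_{m\ge1}(1+q^{2m})^2=2+4q^2+6q^4+12q^6+18q^8+\dots
$$

So the limiting $n$ takes the values $2,6,12,24,42,\dots$, with jumps at $r_1\xi=\pi\sqrt{m/6}$. Here $g=1$, so $G_3\ne0$ by (7), and the threshold $\xi\sim L^{2/3}$ is sharp.

### 6.2 Quenches across the critical point

Rows 5 and 6 explain integer gap ratios reported in Ref. [8]. Row 5 consists of two copies of the Ising tower, as suggested there. In row 7 the ratios are in general not integers, since they depend on $\ell k_*$ modulo $\pi$. In rows 4 and 7 the spectrum at fixed $\xi$ generally has no limit without passing to subsequences.

Row 4 also locates the level crossings. The gap $\nu_1$ vanishes on the scale $1/t$ precisely when

$$
t\varepsilon_*+\vartheta_*\to\pi/2\pmod\pi .
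$$

The dynamical phase transitions occur at $t\varepsilon_*\in\pi(\mathbb Z+\frac12)$ [11]. The two sequences thus have the same period and differ by the shift $\vartheta_*/\varepsilon_*$.

For $\Omega=\emptyset$ the sign of this shift can be determined. Setting $\varepsilon_k=\varepsilon_*e^x$ in (5) gives

$$
\vartheta_*=-\frac1{2\pi}{\rm PV}\!\int_{x_-}^{x_+}\frac{\ln|\Delta|}{\sinh x}\,dx,\qquad \Delta\propto\frac{\sinh x}{\varepsilon^0},\qquad x_++x_-=\ln\frac{h_0+h}{h_0-h}.
$$

For $h_0=\infty$ the integrand is odd and the range is symmetric, so $\vartheta_*=0$. For finite $h_0$, $\varepsilon^0$ increases with $x$, $x_+>|x_-|$ and $|\Delta|\le1$. Pairing $x$ with $-x$ then gives $\vartheta_*>0$.

### 6.3 The case of the XX chain

The chain $-\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.})$ splits into two Majorana chains, each equal to the critical TFIC [22]. The dimer state pairs neighboring Majorana operators in both.

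An interval of $2\ell$ sites made of whole dimers therefore gives two copies of the quench $h_0=\infty\to h=1$. If both ends cut a dimer, it gives two copies with $h_0=0$. Both theorems hold for this quench, with multiplicities doubled, towers squared and $G$ replaced by $2G$.

### 6.4 Exactly solvable limits

Two limits of the steady state can be diagonalized by hand. In both, $k_*=\pi/2$ and $\varphi_*=0$.

For $h_0=0$ and $h\to\infty$, the symbol is $-\cos k\;\sigma^x$. The eigenvalues of $T$ are $\pm\cos\kappa$, with $(\ell+1)\kappa\in\pi\mathbb Z$. Near $\kappa=\pi/2$ this is row 7, including its dependence on the parity of $\ell$.

For $h_0=\infty$ and $h\to0$, the off-diagonal entry of the symbol is $(1+z^2)/2$. For even $\ell$ this gives two identical bidiagonal matrices, with singular values $\sin[\pi(m+\frac12)/(\ell+1)]$, $m=0,\dots,\ell/2-1$. This agrees with row 5.

## 7 Conclusions

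We obtained the low-lying entanglement levels one by one for quenches to and across the Ising critical point. They are the eigenvalues of a first-order operator that propagates the maximally entangled quasiparticles over the length $L$. Its boundary conditions are fixed by a Wiener–Hopf problem at the entangling points.

This gives the scaling limit of the spectrum at fixed $\xi$. It also shows that the Bessel law of Ref. [3] is an intermediate asymptotic law, valid for $1\ll\xi\ll L^{2/3}$ and extended by Eq. (8) up to $\xi\ll L/\ln L$.

Several cases remain open. We have not treated the ratio $2v_*\zeta=1$, where the two regimes meet, nor quenches within one phase. Our compactness argument gives no rate for the error in Theorem 1. The proof relies on Gaussianity, so it does not address the predictions of Ref. [3] for the XXZ and rule 54 chains. It would be interesting to know whether a similar quantization underlies those interacting cases.
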